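\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ee}{^{(e)}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\supp}{\mathrm{supp}}

\title{A Short Analysis of Environment Invariant Linear Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the guarantees of Fan, Fang, Gu and Zhang for
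\emph{environment invariant linear least squares} (EILLS): the $\ell_2$ error
bound, the screening of spurious variables, and exact support recovery in high
dimensions. On a fixed support, the first-order fluctuation of the whole
objective is one random quadratic form, and its variance is controlled by the
population objective. One use of Bernstein's inequality on one net therefore
replaces the term-by-term analysis, and the three guarantees follow from a
single inequality. The proof covers unequal weights and sample sizes. It also
weakens the sample size requirements and reduces the factor $\gamma/\kappa_L$
in the leading error term to its square root.
\end{abstract}
\noindent{\bf Keywords}: Invariance, Multiple Environments, Least Squares,
Variable Selection, Quadratic Forms.

\section{Introduction}

Least squares is biased when some covariates are correlated with the noise.
Data from several environments can reveal such covariates, since a regression
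that uses them tends to change from one environment to the next. Fan, Fang, Gu
and Zhang \cite{FFGZ} built the EILLS estimator on this principle, and proved
that it can attain the usual linear regression rate. The estimator is simple,
but its finite-sample analysis is long. We show that most of that length can be
avoided.

\subsection{The Problem under Study}

In each environment $e$ of a finite set $\cE$, the response and the
$p$-dimensional covariate satisfy
\begin{equation}\label{eq:model}
y\ee=(\beta^*)^\top x\ee+\varepsilon\ee,\qquad
\E[\varepsilon\ee x\ee_{S^*}]=0,\qquad S^*=\supp(\beta^*).
\end{equation}
Covariates outside $S^*$ may be correlated with $\varepsilon\ee$. EILLS adds to
the pooled squared loss a penalty, with weight $\gamma$, on the correlation
between the residual and the selected covariates in each environment.

The main result of \cite{FFGZ} is that, with $n$ observations per environment
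and a well-conditioned model, the $\ell_2$ error is of order
$\sqrt{p/(n|\cE|)}+p/n$ up to logarithms. Two selection theorems accompany it.
The difficulty is that the empirical penalty has a bias of order $1/n$, which
averaging over environments does not remove. Bounding the penalty separately in
each environment gives only the slower rate $\sqrt{p/n}$.

\subsection{Related Works}

The use of invariance for variable selection goes back to \cite{PBM}. The
closest work to ours is the proof in \cite[Appendix C]{FFGZ}. It splits the
deviation of the penalty into six terms and bounds each uniformly, treats the
squared loss by two more covering arguments, and adds a peeling argument in high
dimensions. Jia and Bradic \cite{JB} extend those techniques to missing
outcomes. Feng, Zhou, Guo and Kong \cite{FZGK} treat sparse generalized linear
models; their bound contains a term of order $n^{-1/2}$, so it does not give the
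rate above. Other invariance penalties are analyzed in \cite{GFBF,ZMT}.

Several ideas below are borrowed. The population argument, and the expansion of
the second-order remainder, follow \cite{FFGZ}. That paper also uses the
population penalty to absorb one of its six terms, and \cite{ZMT} uses a similar
absorption for a different criterion. Comparing fluctuations with the excess
risk is the principle behind local and offset complexities \cite{BBM,LRS}.
Union bounds with model-dependent levels are standard in model selection
\cite{BaBiMa}.

\subsection{New Contributions and Comparison with Predecessors}

Our main simplification is to leave the population score unexpanded. Expanding
it produces four of the six terms in \cite{FFGZ}. Kept whole, it is a
deterministic vector whose mean squared length is the population penalty. Those
four terms and the two terms from the squared loss then form one sum, whose
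variance is controlled by the excess objective. After attaching a scalar
variable to the noise, this sum is a quadratic form, so one net handles all
scales at once. The remainder involves only blocks of the sample covariance
matrices. No peeling is needed.

We recover all four theorems in Section 4 of \cite{FFGZ} and their weighted
versions in Appendix A there. The only outside tools are Bernstein's inequality,
the size of a net of the sphere, and basic properties of Orlicz norms.
Remark~\ref{rem:compare} compares the statements. Remark~\ref{rem:scale}
corrects the dependence on the noise level in one term of the original bound.

\section{Setup and Background}

Environment $e$ supplies $n\ee$ observations, and $\hE$ denotes the average over
them. Fix weights $\omega\ee>0$ that sum to one. Define
\[
\sR(\beta)=\sum_e\omega\ee\,\E[(y\ee-\beta^\top x\ee)^2],\qquad
\sJ(\beta)=\sum_e\omega\ee\big\|\E[(y\ee-\beta^\top x\ee)\,x\ee_{\supp(\beta)}]\big\|^2,
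\]
and $\sQ=\sR+\gamma\sJ$. Replacing $\E$ by $\hE$ gives $\hat\sR,\hat\sJ,\hat\sQ$.
The estimator $\hat\beta_\sQ$ is any minimizer of $\hat\sQ$, and $\hat\beta_\sL$
is any minimizer of $\hat\sL(\beta)=\hat\sQ(\beta)+\lambda\|\beta\|_0$.

We write $\|\cdot\|$ for the Euclidean and operator norms. Let
$\Sigma\ee=\E[x\ee x^{(e)\top}]$ and $u\ee=\E[\varepsilon\ee x\ee]$, with
empirical versions $\hat\Sigma\ee$ and $\hat u\ee$ and weighted averages
$\bar\Sigma$ and $\bar u$. The pooled spurious variables are
$G=\{j:\bar u_j\ne0\}$; note that $S^*\subseteq G^c$. For $S\subseteq[p]$, let
$\beta^{(e,S)}$ minimize $\E[(y\ee-\beta^\top x\ee)^2]$ subject to
$\supp(\beta)\subseteq S$, and put
\[
\bar{\mathsf d}_S=\min_{v\in\bbR^p}\sum_e\omega\ee\|\beta^{(e,S)}-v\|^2 .
\]
This is the weighted variance of $\beta^{(e,S)}$ across environments. Finally,
let $m=|\cE|$, $s^*=|S^*|\ge1$, $\bmin=\min_{j\in S^*}|\beta^*_j|$, and
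\[
n_*=\min_e\frac{n\ee}{\omega\ee},\qquad
\bar n=\Big(\sum_e\frac{\omega\ee}{n\ee}\Big)^{-1},\qquad
n_{\min}=\min_e n\ee .
\]
With equal weights and $n\ee\equiv n$, we have $n_*=nm$ and
$\bar n=n_{\min}=n$.

\section{Theory}

We work under the conditions of \cite{FFGZ}, writing $\sigma$ for their
$\sigma_\varepsilon$.

\begin{condition}\label{c1}
All observations are independent, and those in environment $e$ are copies of a
pair $(x\ee,y\ee)$ satisfying \eqref{eq:model}.
\end{condition}
\begin{condition}\label{c2}
For every $e$, $\kappa_LI\preceq\Sigma\ee\preceq\kappa_UI$, where
$0<\kappa_L\le1\le\kappa_U$.
\end{condition}
\begin{condition}\label{c3}
For all $e$, $v\in\bbR^p$ and $a\in\bbR$,
$\E\exp(v^\top x\ee)\le\exp(\sigma_x^2\,v^\top\bar\Sigma v/2)$ and
$\E\exp(a\varepsilon\ee)\le\exp(\sigma^2a^2/2)$.
\end{condition}
\begin{condition}[Identification]\label{c4}
If $S\cap G\neq\emptyset$, then $\bar{\mathsf d}_S>0$.
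\end{condition}

Set
\[
\gamma^*=\kappa_L^{-3}\max_{S\cap G\ne\emptyset}\frac{\|\bar u_S\|^2}{\bar{\mathsf d}_S},
\qquad \mathsf s_-=\min_{S\cap G\ne\emptyset}\bar{\mathsf d}_S,
\qquad \rho=\frac{\gamma}{\kappa_L},
\]
with $\gamma^*=0$ and $\mathsf s_-=\infty$ if $G=\emptyset$. The constants $c$
and $C$, and those implied by $\lesssim$, depend only on $(\kappa_U,\sigma_x)$
unless stated otherwise. In each theorem $c$ is sufficiently large.

\subsection{Strong Convexity of the Population Objective}

\begin{theorem}\label{thm:pop}
Assume Conditions \ref{c1}, \ref{c2} and \ref{c4}. Let $\epsilon\in(0,1)$ and
$\gamma\ge\gamma^*/\epsilon$. Then every $\beta$ satisfies
$\sJ(\beta)\ge\kappa_L^2\bar{\mathsf d}_{\supp(\beta)}$ and
\[
\sQ(\beta)-\sQ(\beta^*)\ge(1-\epsilon)\|\bar\Sigma^{1/2}(\beta-\beta^*)\|^2
+(\gamma-\gamma^*/\epsilon)\,\sJ(\beta).
\]
\end{theorem}

From now on, Conditions \ref{c1}--\ref{c4} are in force and
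$\gamma\ge3\gamma^*\vee1$. In particular $\rho\ge\gamma\ge1$.

\subsection{The Low-dimensional Regime}

Fix $t\ge1$ and define
\[
\ell=\log(ms^*)+t,\qquad L_0=s^*+\log m+t,\qquad
\mathsf r(d)=\sqrt{\frac{\rho\,(d+t)}{n_*}}+\frac{\rho\,(d+\log m+t)}{\bar n}.
\]
Note that $\ell\le L_0$. The next condition is automatic for balanced data.

\begin{condition}\label{c5}
Either all the $n\ee$ are equal, or $n_{\min}\ge L_0$.
\end{condition}

\begin{theorem}[Variable Selection]\label{thm:sel}
Assume Condition \ref{c5}. Put
$\mathsf s=\bmin^2\wedge(\gamma\kappa_L\mathsf s_-)$, and suppose that
\begin{equation}\label{eq:seln}
\bar n\ge c\rho\,(p+\log m+t)\Big(\frac{\sigma}{\sqrt{\mathsf s}}+\frac{\sigma^2}{\bmin^2}\Big),
\qquad n_*\ge c\,(p+t)\Big(\gamma+\frac{\rho\sigma^2}{\mathsf s}\Big).
\end{equation}
Then $S^*\subseteq\supp(\hat\beta_\sQ)\subseteq G^c$ with probability at least
$1-4e^{-t}$.
\end{theorem}

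\begin{theorem}[$\ell_2$ Error Bound]\label{thm:l2}
Assume Condition \ref{c5} and $n_*\ge c\gamma(p+t)$. With probability at least
$1-4e^{-t}$,
\begin{equation}\label{eq:l2}
\|\hat\beta_\sQ-\beta^*\|\le C\sigma\Big\{\mathsf r(p)
+\frac{\rho\sqrt{s^*}\,\ell}{\bar n}\cdot\frac{\sigma}{\bmin}\Big\}.
\end{equation}
If \eqref{eq:seln} also holds, then
$\|\hat\beta_\sQ-\beta^*\|\le C\sigma\,\mathsf r(|G^c|)$ with probability at
least $1-8e^{-t}$.
\end{theorem}

\subsection{The High-dimensional Regime}

\begin{theorem}[Support Recovery]\label{thm:hd}
Let $p\ge2$, $\log m\le A\log p$ and $\Lambda=s^*+\log p$. Suppose that
\begin{gather}
n_{\min}\ge c\Lambda,\qquad n_*\ge c\gamma s^*\log p,\qquad
\bar n\ge c\rho\,(s^*+\sigma^2/\bmin^2)\log p,\label{eq:hdn}\\
c\gamma\sigma^2\Big(\frac{\Lambda}{n_*}+\frac{\rho\Lambda^2}{\bar n^2}\Big)
\le\lambda\le\frac{\kappa_L\bmin^2}{32},\label{eq:lam}
\end{gather}
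where $c$ may also depend on $A$. Then $\supp(\hat\beta_\sL)=S^*$ with
probability at least $1-p^{-10}$.
\end{theorem}

\begin{remark}[Comparison with the Original Statements]\label{rem:compare}
The low-dimensional theorems of \cite{FFGZ} are vacuous for $t<1$, and their
selection theorems allow constants that depend on $\sigma$. Their hypotheses
imply ours, because $\gamma\le\rho\le\rho^2$ and $\Lambda\le3s^*\log p$. For
balanced data, the last inequality in \eqref{eq:hdn} implies the first, up to
the constant. There are four gains.
\begin{enumerate}
\item The leading term of the error has the factor $\sqrt\rho$ in place of $\rho$.
\item Theorem~\ref{thm:l2} needs only $n_*\ge c\gamma(p+t)$. In \cite{FFGZ} the
statement assumes $n_*\ge c\rho(p+t)$, while the proof uses
$n_*\ge c\rho^2(p+t)$.
\item The first term in the lower bound on $\lambda$ involves $s^*+\log p$ in
place of $s^*\log p$.
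\item The conditions and terms of \cite{FFGZ} that involve
$\sum_e\omega\ee(n\ee)^{-3/2}$ are not needed.
\end{enumerate}
\end{remark}

\begin{remark}[The Noise Level in the Last Term]\label{rem:scale}
In \cite{FFGZ}, the last term of \eqref{eq:l2} is printed with $1/\bmin$ in
place of $\sigma/\bmin$. The two forms agree when $\sigma$ is treated as a
constant, as in their sub-Gaussian condition. If the constants may not depend on
$\sigma$, the extra factor is necessary.

To see this, take $p=\gamma=1$, equal weights, $m=n\ee=n$, $\sigma=\sqrt n$ and
$\beta^*=1/2$. Let $x\ee$ and $\varepsilon\ee/\sigma$ be independent random
signs. The averages $U$ of $\hat u\ee$ and $U'$ of $(\hat u\ee)^2$ tend in
probability to $0$ and $1$. The difference $\hat\sQ(\beta)-\hat\sR(\beta^*)$
equals $1/4+U$ at $\beta=0$, and is at least $U'-2U^2$ elsewhere. So the error
is $1/2$ with probability tending to one. Without the extra factor, the bound at
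$t=3$ would be $O(n^{-1/2}\log n)$.
\end{remark}

\section{Discussion}

The proof identifies the source of each term in \eqref{eq:l2}. The first-order
fluctuation averages over all the data and gives $n_*^{-1/2}$. The second-order
remainder does not average out across environments and gives the terms in
$1/\bar n$. We do not know whether the factor $\sqrt\rho$ is sharp. As in
\cite{FFGZ}, the results concern global minimizers; see \cite{GFXGF} for the
computational hardness of finding invariant sets.

\appendix
\section*{Supplemental Material}

For a vector $\beta$ we write $\Delta=\beta-\beta^*$, $S=\supp(\beta)$ and
$k=|S^*\setminus S|$. The residual and the population score are
\[
r\ee=\varepsilon\ee-\Delta^\top x\ee,\qquad g\ee=\E[r\ee x\ee_S],
\]
so that $\sJ(\beta)=\sum_e\omega\ee\|g\ee\|^2$.

\section{Proofs for Population-level Results}

\begin{proof}[Proof of Theorem \ref{thm:pop}]
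The normal equations give $g\ee=\Sigma\ee_{S,S}(\beta^{(e,S)}-\beta)_S$, so
$\sJ(\beta)\ge\kappa_L^2\bar{\mathsf d}_S$. Hence
$\|\bar u_S\|^2\le\kappa_L\gamma^*\sJ(\beta)$, by the definition of $\gamma^*$ if
$S$ meets $G$, and because $\bar u_S=0$ otherwise. Next,
$\sR(\beta)-\sR(\beta^*)=\|\bar\Sigma^{1/2}\Delta\|^2-2\Delta^\top\bar u$. Since
$\bar u_{S^*}=0$,
\[
2\Delta^\top\bar u=2\Delta_S^\top\bar u_S
\le\epsilon\kappa_L\|\Delta\|^2+\frac{\|\bar u_S\|^2}{\epsilon\kappa_L}
\le\epsilon\|\bar\Sigma^{1/2}\Delta\|^2+\frac{\gamma^*}{\epsilon}\sJ(\beta).
\]
Together with $\sJ(\beta^*)=0$, this proves the theorem.
\end{proof}

Define $\sD(\beta)=\|\bar\Sigma^{1/2}\Delta\|^2+\gamma\sJ(\beta)$. Taking
$\epsilon=1/2$ and using $\gamma\ge3\gamma^*$, we obtain
\begin{equation}\label{eq:D}
\sQ(\beta)-\sQ(\beta^*)\ge\frac{\sD(\beta)}3,\qquad
\frac{\sD(\beta)}{\kappa_L}\ge\|\Delta\|^2+\gamma\kappa_L\bar{\mathsf d}_S,\qquad
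\|\Delta\|^2\ge k\bmin^2 .
\end{equation}

\section{Proofs for Non-asymptotic Results}

\subsection{Preliminaries}

We use three textbook facts \cite[Chapters 2 and 4]{V}. First,
$\|XY\|_{\psi_1}\le\|X\|_{\psi_2}\|Y\|_{\psi_2}$. Second, the unit sphere of
$\bbR^d$ has a $1/4$-net with at most $9^d$ points. Third, by Bernstein's
inequality, independent sub-exponential variables $X_i$ satisfy
\[
\Big|\sum_i(X_i-\E X_i)\Big|\lesssim
\Big(z\sum_i\|X_i\|_{\psi_1}^2\Big)^{1/2}+z\max_i\|X_i\|_{\psi_1}
\]
with probability at least $1-2e^{-z}$, for each $z>0$ and with an absolute
constant.

\begin{lemma}\label{lem:net}
Let $q_1,\dots,q_N$ be independent random quadratic forms on $\bbR^{1+d}$, and
let $L\ge d\ge1$. Let $W$ be a deterministic positive definite quadratic form
such that
\begin{equation}\label{eq:W}
\Big(L\sum_i\|q_i(\theta)\|_{\psi_1}^2\Big)^{1/2}+L\max_i\|q_i(\theta)\|_{\psi_1}
\le W(\theta)\qquad\text{for all }\theta .
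\end{equation}
With probability at least $1-e^{-L}$, we have
$|\sum_i(q_i-\E q_i)(\theta)|\le C_0W(\theta)$ for all $\theta$, where $C_0$ is
an absolute constant.
\end{lemma}
\begin{proof}
Change coordinates so that $W(\theta)=\|\theta\|^2$, and write the centered sum
as $\theta^\top M\theta$ with $M$ symmetric. For unit vectors,
$|\theta^\top M\theta-\theta'^\top M\theta'|\le2\|M\|\|\theta-\theta'\|$. So
$\|M\|$ is at most twice the maximum of $|\theta^\top M\theta|$ over a
$1/4$-net. Apply Bernstein's inequality with $z=7L$ at each point of the net.
The failure probability is at most $2\cdot9^{1+d}e^{-7L}\le e^{-L}$.
\end{proof}

In particular, fix $e$, a nonempty set $T\subseteq[p]$ and a level $L\ge|T|$,
and let $w=(\varepsilon\ee/\sigma,\,x\ee_T)$. Taking
$q_i(\theta)=(\theta^\top w_i)^2/n\ee$ gives the usual covariance bound: with
probability at least $1-e^{-L}$,
\begin{equation}\label{eq:cov}
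\big\|(\hE-\E)[ww^\top]\big\|\lesssim\sqrt{L/n\ee}+L/n\ee .
\end{equation}

\subsection{The Key Inequality}

\begin{proposition}\label{prop:key}
Let $t\ge1$ and assume Condition \ref{c5}. Let $\cS$ be a family of subsets of
$[p]$, with levels $L_S$ such that
\[
|S\cup S^*|\le L_S\le\frac{n_*}{c_0\gamma},\qquad\sum_{S\in\cS}e^{-L_S}\le e^{-t},
\]
where $c_0=c_0(\kappa_U,\sigma_x)$ is large enough. With probability at least
$1-4e^{-t}$, every $\beta$ with support $S\in\cS$ satisfies
\begin{equation}\label{eq:key}
\hat\sQ(\beta)-\hat\sQ(\beta^*)\ge\frac{\sD(\beta)}8
-C\gamma\sigma^2\Big\{\frac{L_S}{n_*}+\frac{\rho L_0(L_S+\log m)}{\bar n^2}
+\frac{k\ell}{\bar n}\Big\}.
\end{equation}
If $n_{\min}\ge L_0$, then on the same event
$\hat\sQ(\beta^*)\lesssim\sigma^2(1+\gamma L_0/\bar n)$.
\end{proposition}

\begin{proof}
Let $\xi\ee=(\hE-\E)[r\ee x\ee]$, so that
$\hat\sJ(\beta)=\sum_e\omega\ee\|g\ee+\xi\ee_S\|^2$. Expanding this square gives
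the identity
\begin{equation}\label{eq:id}
\hat\sQ(\beta)-\hat\sQ(\beta^*)=\sQ(\beta)-\sQ(\beta^*)+Z+\gamma V,
\end{equation}
where
\begin{align*}
Z&=\sum_e\omega\ee(\hE-\E)[f\ee],\qquad
f\ee=(r\ee)^2-(\varepsilon\ee)^2+2\gamma\,r\ee\,g^{(e)\top}x\ee_S,\\
V&=\sum_e\omega\ee\big(\|\xi\ee_S\|^2-\|\hat u\ee_{S^*}\|^2\big).
\end{align*}
Write $T=S\cup S^*$. We omit the superscript $(e)$ when the environment is
fixed.

\medskip\noindent{\sc Step 1. The first-order term.}
Fix $S\in\cS$. Replace $\varepsilon$ by $\tau\varepsilon$ in the definitions of
$r$, $g$ and $f$, and let $\theta=(\tau,\Delta)$ range over
$\bbR\times\bbR^T$ with $S$ held fixed. Then $r$ and $g$ are linear in $\theta$.
With $a=\|\bar\Sigma^{1/2}\Delta\|$, each of
\[
f=-(\Delta^\top x)(\tau\varepsilon+r)+2\gamma\,(g^\top x_S)\,r,\qquad
\sD=a^2+\gamma\sum_e\omega\ee\|g\ee\|^2,\qquad B=\tau^2\sigma^2+a^2
\]
is a quadratic form in $\theta$, and $B$ is positive definite. Conditions
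\ref{c2} and \ref{c3} give
\[
\|\Delta^\top x\|_{\psi_2}\lesssim a,\qquad
\|\tau\varepsilon\|_{\psi_2}+\|r\|_{\psi_2}\lesssim\sqrt B,\qquad
\|g^\top x_S\|_{\psi_2}\lesssim\|g\|\le(\kappa_U\E r^2)^{1/2}\lesssim\sqrt B .
\]
Hence $K_e:=\|f\ee\|_{\psi_1}\lesssim(a+\gamma\|g\ee\|)\sqrt B$. As
$\gamma\ge1$, it follows that
\[
\sum_e\omega\ee K_e^2\lesssim\gamma\sD B,\qquad\max_eK_e\lesssim\gamma B .
\]
Apply Lemma~\ref{lem:net} with $L=L_S$ to the forms $(\omega\ee/n\ee)f\ee_i$, one
for each observation. Put $\delta=\gamma L_S/n_*$. Since
$\omega\ee/n\ee\le1/n_*$, the left side of \eqref{eq:W} is at most
\[
C\big(\sqrt{\delta\sD B}+\delta B\big)\le\frac{\sD}{24C_0}+C'\delta B=:W .
\]
So with probability at least $1-e^{-L_S}$, we have
$|Z|\le\sD/24+C_0C'\delta B$ for all $\theta$. Now set $\tau=1$, which gives
$B\le\sigma^2+\sD$, and take $c_0\ge24C_0C'$. Then
$|Z|\le\sD/12+C\delta\sigma^2$. By \eqref{eq:D}, \eqref{eq:id} and a union bound,
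with probability at least $1-e^{-t}$ every $\beta$ with support in $\cS$
satisfies
\begin{equation}\label{eq:step1}
\hat\sQ(\beta)-\hat\sQ(\beta^*)\ge\frac{\sD(\beta)}4
-C\gamma\sigma^2\frac{L_S}{n_*}+\gamma V .
\end{equation}

\medskip\noindent{\sc Step 2. The remainder.}
Put $M_S=L_S+\log m$. In every environment, apply \eqref{eq:cov} to
\begin{enumerate}
\item[(a)] each singleton $\{j\}\subseteq S^*$, at level $\ell$;
\item[(b)] the set $S^*$, at level $L_0$;
\item[(c)] each set $S\cup S^*$ with $S\in\cS$, at level $M_S$.
\end{enumerate}
Each of the three groups fails with probability at most $e^{-t}$. Suppose that
none fails.

First let $n\ee\equiv n<L_0$. Since $u\ee_{S^*}=0$, (b) gives
$V\ge-\sum_e\omega\ee\|\hat u\ee_{S^*}\|^2\ge-C\sigma^2L_0^2/n^2$. Also
$L_0\le2M_S$, because $L_S\ge s^*\vee t$. So \eqref{eq:step1} implies
\eqref{eq:key}.

Now let $n_{\min}\ge L_0$. In an environment of size $n=n\ee$, (a) and (b) give
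\[
\max_{j\in S^*}\hat u_j^2\lesssim\frac{\sigma^2\ell}{n},\qquad
\|\hat u_{S^*}\|^2\lesssim\frac{\sigma^2L_0}{n},\qquad
\|\hat\Sigma_{S^*,S^*}\|\lesssim1,\qquad\hE\varepsilon^2\lesssim\sigma^2 .
\]
The second and fourth bounds give the claim about $\hat\sQ(\beta^*)$. Next, the
block $H=(\hat\Sigma-\Sigma)_{S^*,T}$ satisfies $\|H\|\lesssim\sqrt{M_S/n}$. If
$M_S\le n$, this is (c). If $M_S>n$, it follows from $\|\Sigma\|\le\kappa_U$ and,
since $\hat\Sigma\succeq0$, from
\[
\|\hat\Sigma_{S^*,T}\|^2\le\|\hat\Sigma_{S^*,S^*}\|\,\|\hat\Sigma_{T,T}\|\lesssim M_S/n .
\]
We have $\xi_{S^*}=\hat u_{S^*}-H\Delta_T$. Keep only the coordinates of $\xi_S$
in $S\cap S^*$, expand, and drop the square of the term in $H$:
\[
\|\xi_S\|^2-\|\hat u_{S^*}\|^2
\ge-2\|\hat u_{S^*}\|\,\|H\|\,\|\Delta\|-\|\hat u_{S^*\setminus S}\|^2
\ge-\frac Cn\big(\sigma\sqrt{L_0M_S}\,\|\Delta\|+\sigma^2k\ell\big).
\]
Averaging over $e$ turns $1/n$ into $1/\bar n$. The inequality of arithmetic and
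geometric means then gives
\[
\gamma V\ge-\frac{\kappa_L}8\|\Delta\|^2
-C\gamma\sigma^2\Big(\frac{\rho L_0M_S}{\bar n^2}+\frac{k\ell}{\bar n}\Big).
\]
Since $\kappa_L\|\Delta\|^2\le\sD(\beta)$, this and \eqref{eq:step1} prove
\eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sel} and \ref{thm:l2}}

Apply Proposition~\ref{prop:key} to all subsets of $[p]$, with $L_S=p+t$. At
$\beta=\hat\beta_\sQ$ the left side of \eqref{eq:key} is nonpositive. By
\eqref{eq:D}, with probability at least $1-4e^{-t}$,
\begin{equation}\label{eq:star}
\|\Delta\|^2+\gamma\kappa_L\bar{\mathsf d}_S
\le C\sigma^2\Big\{\mathsf r(p)^2+\frac{\rho k\ell}{\bar n}\Big\}.
\end{equation}

Under \eqref{eq:seln}, the right side is at most $(\mathsf s+k\bmin^2)/4$. Thus
$\frac34k\bmin^2+\gamma\kappa_L\bar{\mathsf d}_S\le\mathsf s/4$. This forces
$k=0$ and $\bar{\mathsf d}_S<\mathsf s_-$, so $S^*\subseteq S\subseteq G^c$.
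Theorem~\ref{thm:sel} follows.

Without \eqref{eq:seln}, substitute
$k\le\sqrt{s^*k}\le\sqrt{s^*}\,\|\Delta\|/\bmin$ into \eqref{eq:star}. Solving
the resulting quadratic inequality in $\|\Delta\|$ gives \eqref{eq:l2}.

For the last claim, apply Proposition~\ref{prop:key} again, to the subsets of
$G^c$ with $L_S=|G^c|+t$. On the intersection of its event with that of
Theorem~\ref{thm:sel}, \eqref{eq:star} holds with $\mathsf r(|G^c|)$ in place of
$\mathsf r(p)$ and with $k=0$. \qed

\subsection{Proof of Theorem \ref{thm:hd}}

Here constants may also depend on $A$. Let $h=|S\triangle S^*|$, so that
$|S|-s^*=h-2k$. Take
\[
t=12\log p,\qquad L_S=s^*+14h\log p,\qquad
\cS=\{S\ne S^*:c_0\gamma L_S\le n_*\}.
\]
Then $L_S\ge|S\cup S^*|$. At most $p^h$ sets have a given $h$, so
$\sum_{S\in\cS}e^{-L_S}\le\sum_{h\ge1}p^{-13h}\le e^{-t}$. Moreover
$L_0\lesssim\Lambda$, $\ell\lesssim\log p$, and $L_S+\log m\lesssim h\Lambda$ for
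$h\ge1$. By \eqref{eq:hdn}, $n_{\min}\ge L_0$ and $\bar n\ge\gamma L_0$. Hence
the event of Proposition~\ref{prop:key} has probability at least
$1-4p^{-12}\ge1-p^{-10}$, and on it $\hat\sQ(\beta^*)\lesssim\sigma^2$.

Suppose that on this event $\beta=\hat\beta_\sL$ has support $S\ne S^*$. Since
$\hat\sQ\ge0$, minimality gives $\lambda(h-2k)\le\hat\sQ(\beta^*)$. So
$h\le2s^*+C\sigma^2/\lambda$, and \eqref{eq:hdn} and \eqref{eq:lam} give
\[
\gamma L_S\lesssim\gamma s^*\log p+\frac{\gamma\sigma^2\log p}{\lambda}\lesssim\frac{n_*}{c}.
\]
Thus $S\in\cS$ when $c$ is large, and \eqref{eq:key} applies. Its first two
error terms total at most $\lambda h/2$, by \eqref{eq:lam}. The third is at most
$\kappa_Lk\bmin^2/16$, by \eqref{eq:hdn}. Using
$\sD(\beta)\ge\kappa_Lk\bmin^2$ and $\kappa_L\bmin^2\ge32\lambda$, we get
\[
\hat\sL(\beta)-\hat\sL(\beta^*)\ge\frac{\kappa_Lk\bmin^2}{16}-\frac{\lambda h}2
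+\lambda(h-2k)\ge\frac{\lambda h}2>0 .
\]
This contradicts the minimality of $\hat\beta_\sL$. \qed

\end{document}
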